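\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\nn}{\lfloor n^2/4\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

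\title[Positive conjugate Bailey pairs]{Positive conjugate Bailey pairs.\\[1mm]
{\tiny Configuration sums and fractional-level string functions in higher rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling and Warnaar showed that the fractional-level string functions of
A$_1^{(1)}$ form a conjugate Bailey pair with configuration sums, which are
polynomials with nonnegative coefficients. We extend this result, including
the positivity, to A$_{n-1}^{(1)}$ at level $p'/p-n$, where $p'\geq n$,
whenever $\sum_{j\geq 1}\max\{p'-jp,0\}\geq\lfloor n^2/4\rfloor$.
This includes every level above $-n/2$, a bound which is sharp for each $n$,
and every pair with $p'\geq p+\lfloor n^2/4\rfloor$. For $n\leq 4$ and for
$p\leq 2$ the condition is also necessary. In every rank it is necessary and
sufficient for the exactness of the complexes on the Springer resolution from
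which the positivity is derived.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Notation}
We fix integers $n\geq 2$, $p\geq 1$ and $p'\geq n$, with $p$ and $p'$ not
necessarily coprime, and put
$$k=p'-n,\qquad N=p'/p-n,\qquad \rho=(n-1,\dots,1,0).$$
We write $x_+=\max\{x,0\}$ and $(a)_r=\prod_{j=0}^{r-1}(1-aq^j)$.
The set of weakly decreasing vectors in $\Z^n$ is $\P$, and
$\P_k=\{\lambda\in\P:\lambda_1-\lambda_n\leq k\}$. Sums over all dominant
weights of $\mathfrak{sl}_n$ run over $\P$ modulo $(1,\dots,1)$.
For $\mu\in\P$ let $|\mu|=\sum_i\mu_i$ and
$(q)_\mu=\prod_{i<n}(q)_{\mu_i-\mu_{i+1}}$. The conjugate of a partition $\mu$
is $\mu'$. A polynomial is called \emph{positive} if none of its coefficients
is negative.

\section{Conjugate Bailey pairs}

Bailey \cite{Bailey} obtained identities of Rogers--Ramanujan type by
combining two pairs of sequences. The second of these, now called a conjugate
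Bailey pair relative to $a$, is subject to
$$\gamma_L=\sum_{r\geq L}\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}}.$$
Schilling and Warnaar \cite[Thm.~4.1, Cor.~4.2]{SW} found such pairs for all
$1\leq p<p'$. In their notation the result reads
\begin{equation}\label{rankone}
\C^{(p,p')}_{m,\ell}(q)=\sum_{r\geq 0}
\frac{X^{(p,p')}_{0,\ell+1}(2r+m,1)}{(q)_r(q)_{r+m}}.
\end{equation}
On the left stands an A$_1^{(1)}$ string function of level $p'/p-2$, and on
the right a one-dimensional configuration sum. Both are defined by alternating
sums. What makes \eqref{rankone} a source of constant-sign $q$-series is that
the configuration sums count paths or partitions \cite{FB,ABBBFV} and so are
positive.

Conjugate Bailey pairs of type A$_{n-1}$ were defined in \cite{SW99}.
Warnaar \cite{W} introduced the corresponding fractional-level configuration
sums, derived the analogue of \eqref{rankone} from a conjectural expansion of
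the Kostka numbers, and raised the question of positivity. The identity can
now be read off from BGG reciprocity for current algebras \cite{BBCIKL}, or
directly from the orthogonality of Macdonald polynomials, and we claim no
novelty for it. The difficulty lies in the positivity. At integral level,
$p=1$, the sums are level-restricted Kostka polynomials \cite{SS}, and Kato
and Loktev \cite{KL} interpreted them as multiplicities of global Weyl modules.
For products of vector representations there are related path models
\cite{Na,GK}. We know of no published result giving positivity for all weights
when $n\geq 3$ and $p\geq 2$.

Here we prove positivity under the condition
\begin{equation}\label{star}
\sum_{j\geq 1}(p'-jp)_+\geq\Big\lfloor\frac{n^2}{4}\Big\rfloor .
\end{equation}
For $n=2$ this is exactly the range $p<p'$ of \cite{SW}. For general $n$ it
contains all levels $N>-n/2$, and it reaches down towards $N=1-n$, at and
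below which positivity always fails.

Let us indicate where \eqref{star} comes from. As in \cite{Te,FF,KL}, we view
an alternating sum as the Euler characteristic of a complex computing current
algebra homology. We let this complex depend on a matrix $B$. Fractional level
corresponds to the substitution $B=A^p$ with $A$ nilpotent. Positivity follows
if the homology at $A^p$ never lies in a degree above the dimension of the
Springer fibre of $A$. For a generic $p'\times p'$ matrix with $A^p=0$ that
dimension is the left side of \eqref{star}, and the top degree is the right
side. Most of the paper is spent on showing that this single test suffices.

Section~\ref{sec def} defines the configuration sums and string functions, and
Section~\ref{sec main} states the main theorem. The complex is constructed in
Section~\ref{sec hom}. Its homology is bounded in Sections~\ref{sec hess}
and~\ref{sec short}. In Section~\ref{sec pos} we finish the proof and say which
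cases remain undecided.

\section{Configuration sums and string functions}\label{sec def}

Let $s_\nu$ be the Schur polynomial and $P_\mu=P_\mu(x;q,0)$ the Macdonald
polynomial at $t=0$, in variables $x_1,\dots,x_n$ with product $1$. Write
$$P_\mu=\sum_\nu\K_{\nu,\mu}(q)\,s_\nu=\sum_\beta\qbin{\mu}{\beta}x^\beta .$$
If $\nu$ and $\mu$ are represented by partitions of the same size, then
$\K_{\nu,\mu}$ is the Kostka polynomial $K_{\nu'\mu'}(q)$
\cite[III.6, VI.5]{Mac}. If they cannot be so represented it is zero. The
coefficients $\qbin{\mu}{\beta}$ are the antisymmetric supernomials, which are
$q$-binomials for $n=2$. Up to labelling, an A$_{n-1}$ conjugate Bailey pair
\cite{SW99,W} is a pair $(\gamma,\delta)$ with
\begin{equation}\label{CBP}
\gamma_\beta=\sum_\mu\frac{\delta_\mu}{(q)_\mu}\qbin{\mu}{\beta}.
\end{equation}

For $\lambda\in\P_k$ let $O(\lambda)$ be the set of $\nu\in\P$ such that
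$|\nu|=|\lambda|$ and the entries of $\nu+\rho$ and $\lambda+\rho$ give the
same $n$ residues modulo $p'$. These are the dominant weights in the shifted
affine Weyl group orbit of $\lambda$. For $\nu\in O(\lambda)$ put
$$l(\nu)=\sum_{i<j}\Big\lfloor\frac{(\nu+\rho)_i-(\nu+\rho)_j}{p'}\Big\rfloor,
\qquad d(\nu)=\frac{\|\nu+\rho\|^2-\|\lambda+\rho\|^2}{2p'}.$$

\begin{definition}
For $\lambda\in\P_k$ and $\mu\in\P$ the configuration sum is
\begin{equation}\label{X}
X_{\lambda,\mu}^{(p,p')}(q)=\sum_{\nu\in O(\lambda)}
(-1)^{l(\nu)}q^{p\,d(\nu)}\K_{\nu,\mu}(q).
\end{equation}
The string functions are given by
\begin{equation}\label{chi}
\chi_\lambda=\frac{\sum_{\nu\in O(\lambda)}(-1)^{l(\nu)}q^{p\,d(\nu)}s_\nu}
{(q)_\infty^{n-1}\prod_{i\neq j}(qx_i/x_j)_\infty}
=\sum_\beta\C^{(p,p')}_{\beta,\lambda}(q)\,x^\beta .
\end{equation}
\end{definition}

For coprime $p$ and $p'$, the series $\chi_\lambda$ is the normalized character
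of the admissible A$_{n-1}^{(1)}$ module of level $N$ and classical highest
weight $\lambda$ \cite{KW}. For $n=2$, $\lambda_1-\lambda_2=\ell$ and
$\mu_1-\mu_2=L$, the polynomial \eqref{X} is $X^{(p,p')}_{0,\ell+1}(L,1)$.

\section{Positive conjugate Bailey pairs at fractional level}\label{sec main}

We call $(p,p')$ \emph{positive} if $X^{(p,p')}_{\lambda,\mu}$ is positive for
all $\lambda\in\P_k$ and $\mu\in\P$. Our main result is part (ii) of the next
theorem.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For each $\lambda\in\P_k$, the families
$\gamma_\beta=\C^{(p,p')}_{\beta,\lambda}$ and
$\delta_\mu=X^{(p,p')}_{\lambda,\mu}$ satisfy \eqref{CBP}.
\item[(ii)] If \eqref{star} holds, then $(p,p')$ is positive.
\item[(iii)] If \eqref{star} fails and $p'<p+n$, then $(p,p')$ is not positive.
\end{enumerate}
\end{theorem}

We record the explicit consequences first.

\begin{corollary}\label{cor}
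\begin{enumerate}
\item[(a)] Every pair with $N>-n/2$ is positive. The pair $(2,n)$, for which
$N=-n/2$, is not.
\item[(b)] Every pair with $p'\geq p+\nn$ is positive. Hence, for each
$\varepsilon>0$, all but finitely many pairs with $N\geq 1-n+\varepsilon$ are
positive. No pair with $N\leq 1-n$ is positive.
\item[(c)] If $n\leq 3$ or $p\leq 2$, then $(p,p')$ is positive if and only if
$p'\geq p+n-1$. If $n=4$ and $p\geq 3$, it is positive if and only if
$p'\geq p+4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that $\nn=\sum_{j\geq 1}(n+1-2j)_+$. For $p=1$, \eqref{star} always holds.
If $p\geq 2$ and $2p'>np$, then $p'-jp>n-2j$ for $j\leq n/2$, so \eqref{star}
holds again. It plainly holds if $p'-p\geq\nn$. Termwise comparison also shows
that, for $p'<p+n$, it holds exactly when
\begin{equation}\label{edge}
p'=p+n-1\quad\text{and}\quad(p\leq 2\text{ or }n\leq 3).
\end{equation}
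All claims now follow from parts (ii) and (iii) of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Since $P_\mu\equiv s_\mu \pmod q$, there is a $q$-adically convergent expansion
$\chi_\lambda=\sum_\mu c_\mu P_\mu$. The $P_\mu$ are orthogonal for
$$\langle u,v\rangle=\frac{1}{n!}\,[x^0]\;u(x)v(x^{-1})
\prod_{i\neq j}(x_i/x_j)_\infty,$$
with $\langle P_\mu,P_\mu\rangle=(q)_\mu/(q)_\infty^{n-1}$ \cite[VI.9]{Mac}.
By \eqref{chi} and the orthonormality of Schur polynomials,
$\langle\chi_\lambda,P_\mu\rangle=X^{(p,p')}_{\lambda,\mu}/(q)_\infty^{n-1}$.
Thus $c_\mu=X^{(p,p')}_{\lambda,\mu}/(q)_\mu$. Take the coefficient of
$x^\beta$.
\end{proof}

Parts (ii) and (iii) are proved in Section~\ref{sec pos}.

\section{Homology of the current algebra}\label{sec hom}

Let $\g=\mathfrak{sl}_n$, $V=\CC^n$ and $\hat\g=\g[t,t^{-1}]\oplus\CC c$.
The irreducible $\g$-module $V_\nu$ is regarded as a $\g[t]$-module by
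evaluation at $t=0$. For $\lambda\in\P_k$ let $L(\lambda)$ be the integrable
highest weight $\hat\g$-module of level $k$, and $L_\lambda$ its graded dual.
We stress that the level used here is the integer $k$, and not $N$. For a
finite-dimensional $\g[t]$-module $M$ put
$$H_i(\lambda,M)=H_i(\g[t],\g;L_\lambda\otimes M),\qquad
\tau(M)=\sup\{i:H_i(\lambda,M)\neq 0\text{ for some }\lambda\in\P_k\}.$$
Let $M(z)$ be the pullback of $M$ under $t\mapsto t+z$. Then
$H_i(\lambda,M(z))\cong H_i(\lambda,M)$, because $d/dt$ is implemented on
$L_\lambda$ by a locally nilpotent Sugawara operator.

We need two known results.
\begin{enumerate}
\item[(BGG)] As a graded $\g[t]$-module, $L_\lambda$ has a resolution whose
$i$th term is the sum of the modules $U(\g[t])\otimes_{U(\g)}V_\nu^*$,
generated in degree $d(\nu)$, over $\nu\in O(\lambda)$ with $l(\nu)=i$
\cite{GL}, \cite[Ch.~9]{Ku}. Hence $H_\bullet(\lambda,M)$ is computed by a
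complex with terms $\bigoplus_{l(\nu)=i}\Hom_\g(V_\nu,M)$.
\item[(T)] If $\mu_1,\dots,\mu_r\in\P_k$ and $z_1,\dots,z_r$ are distinct, then
$H_i(\lambda,\bigotimes_aV_{\mu_a}(z_a))$ vanishes for $i>0$, and for $i=0$ its
dimension is the level-$k$ fusion coefficient. This is Teleman's theorem
\cite[Thm.~0]{Te}; see also \cite{KL}.
\end{enumerate}
A fusion product of weights in $\P_k$ is nonzero, since quantum dimensions are
positive. So the modules in (T) have $\tau=0$.

The next lemma is a form of the factorization of conformal blocks. Its proof
uses smooth vectors in the manner of Kazhdan and Lusztig \cite{KaLu}.

\begin{lemma}\label{add}
Let $M_1,\dots,M_r$ be finite-dimensional graded $\g[t]$-modules with
$\tau(M_a)\geq 0$, and let $z_1,\dots,z_r$ be distinct. Then
$\tau(\bigotimes_aM_a(z_a))=\sum_a\tau(M_a)$.
\end{lemma}

\begin{proof}
We use induction on the number of factors not of the form $V_\mu$ with
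$\mu\in\P_k$, starting from (T). Let $M_1$ be such a factor, and translate so
that $z_1=0$. Then $M'=\bigotimes_{a>1}M_a(z_a)$ is a $\g[t,t^{-1}]$-module, so
$T=L_\lambda\otimes M'$ is a $\hat\g$-module. Put $\fk_s=t^s\g[t]$ and
$$\HH^j=\varinjlim_s H^j(\fk_s,T^*).$$
This is the value at $T^*$ of the $j$th derived functor of
$Z\mapsto\bigcup_sZ^{\fk_s}$ on $\hat\g$-modules of level $k$, because
injective modules remain injective over $\fk_s$. So $\HH^j$ is a
$\hat\g$-module of level $k$.

We claim that $\HH^j$ is a direct sum of modules $L(\mu)$. By (BGG), the space
$H_j(\fk_s,T)$ is a subquotient of a finitely generated module over the
noetherian ring $U(\g[t]/\fk_s)$, and so is finitely generated. The Lie algebra
$\g[t]/\fk_s$ is spanned by elements $xt^i$ with $x$ nilpotent of rank one, and
these act locally nilpotently. By the PBW theorem $H_j(\fk_s,T)$ is
finite-dimensional, and so is its dual $H^j(\fk_s,T^*)$. Therefore $\HH^j$ is a
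union of finite-dimensional modules over the algebras $\g[t]/\fk_s$.
A rotation of the Dynkin diagram preserves the form of $T$ and takes the
$\fk_s$ to a cofinal family, so the same is true after rotation. Thus $\HH^j$
is integrable and the positive nilpotent subalgebra acts locally nilpotently.
The claim follows from \cite[Thm.~10.7]{Kac}.

For large $s$ the ideal $\fk_s$ annihilates $M_1$, and there is a
Hochschild--Serre spectral sequence
$$H^i\big(\g[t]/\fk_s,\g;M_1^*\otimes H^j(\fk_s,T^*)\big)\Longrightarrow
H_{i+j}(\lambda,M_1\otimes M')^*.$$
Let $s\to\infty$. The limiting cochain complex with coefficients in
$M_1^*\otimes L(\mu)$ is the graded dual of the chain complex of
$L_\mu\otimes M_1$. Hence
$$E_2^{ij}=\bigoplus_\mu H_i(\mu,M_1)^*\otimes\Hom_{\hat\g}(L(\mu),\HH^j).$$
Replacing $M_1$ by $V_\mu$ identifies the last factor with
$H_j(\lambda,V_\mu\otimes M')^*$.

By induction $\tau(V_\mu\otimes M')=j_0:=\sum_{a>1}\tau(M_a)$ for every
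$\mu\in\P_k$. So $E_2^{ij}=0$ unless $i\leq i_0:=\tau(M_1)$ and $j\leq j_0$.
Choose $\mu$ with $H_{i_0}(\mu,M_1)\neq 0$, and then $\lambda$ with
$H_{j_0}(\lambda,V_\mu\otimes M')\neq 0$. The corner term $E_2^{i_0j_0}$ is
nonzero and survives.
\end{proof}

Now let $E=\CC^m$ and $B\in\End E$. Let $xt^j$ act on $V\otimes E$ as
$x\otimes B^j$. Write $\Lambda_B$ for the $\g[t]$-module
$\bigwedge(V\otimes E)$, and $\tau(B)=\tau(\Lambda_B)\geq 0$. As a
$\g\times\GL(E)$-module, $\Lambda_B$ is the sum of $V_\nu\otimes\Sc_{\nu'}E$
over the partitions $\nu$ in the $n\times m$ rectangle, where $\Sc$ denotes the
Schur functor. We set $\Sc_{\nu'}E=0$ for other $\nu$.

Apply (BGG) to $\bigwedge^{|\lambda|}(V\otimes E)$ with $B$ variable. We obtain
a finite $\GL(E)$-equivariant complex $C^\lambda$ of graded free modules over
$R=\CC[\End E]$, with
\begin{equation}\label{Cx}
C_i^\lambda=\bigoplus_{\nu\in O(\lambda),\ l(\nu)=i}\Sc_{\nu'}E\otimes R(-d(\nu)).
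\end{equation}
Its differential vanishes at $B=0$, by Schur's lemma. The number $\tau(B)$ is
the highest degree in which the fibre at $B$ of some $C^\lambda$ has homology.
In particular $\tau$ is upper semicontinuous.

We have $\Lambda_{B\oplus B'}=\Lambda_B\otimes\Lambda_{B'}$ and
$\Lambda_{B+z}=\Lambda_B(z)$. For $m=1$ only $l(\nu)=0$ occurs in \eqref{Cx}.
Lemma~\ref{add} therefore gives
\begin{equation}\label{generic}
\tau(B)=0\quad\text{if $B$ has $m$ distinct eigenvalues.}
\end{equation}

\section{A Hessenberg variety}\label{sec hess}

The \emph{type} of a nilpotent matrix $B$ is the partition $h$ with
$h_j=\dim\ker B^j-\dim\ker B^{j-1}$. Thus $h_1$ is the number of Jordan blocks.
Put $f(D)=\lfloor (D-k)_+^2/4\rfloor$.

\begin{proposition}\label{quad}
If $B$ is nilpotent of type $h$, then $\tau(B)\leq\sum_jf(h_j)$.
\end{proposition}

For the proof we realize $C^\lambda$ geometrically. Put $a=\lambda_n$ and
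$b=m-a-k$, so that the entries of $\lambda+\rho$ lie in $[a,a+p'-1]$. For any
other $\nu\in O(\lambda)$, the vector $\nu+\rho$ has an entry below $a$ and an
entry at least $a+p'$. If $a\leq 0$ or $b\leq 0$, such a $\nu$ is not in the
rectangle, and $C^\lambda$ is concentrated in degree $0$. So assume
$a,b\geq 1$.

Let $Y$ be the variety of flags
$U_a\subset U_{a+1}\subset\dots\subset U_{a+k}\subset E^*$ with $\dim U_j=j$.
Put $Q=E^*/U_{a+k}$ and $\LL=\bigotimes_{i=1}^n\det U_{\lambda_i}^*$. Consider
$$Z=\{(U,B)\in Y\times\End E:\ B^TU_a\subset U_{a+k}\}.$$
This is a vector bundle over $Y$, cut out by a regular section of
$\Hom(U_a,Q)$. By the Kempf--Lascoux--Weyman construction
\cite[Thm.~5.1.2, \S5.4]{We}, $R\Gamma(Z,\LL)$ is represented by a minimal
equivariant graded free complex $F$ with
$$F_i=\bigoplus_jH^j\Big(Y,\LL\otimes{\textstyle\bigwedge^{i+j}}
(U_a\otimes Q^*)\Big)\otimes R(-i-j),$$
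and $F$ is exact in positive degrees. For $k=0$ the next lemma amounts to
Snow's computation of the cohomology of twisted forms on Grassmannians
\cite{Sn}.

\begin{lemma}\label{bott}
For every $i$, the graded equivariant modules $F_i$ and $C_i^\lambda$ are
isomorphic.
\end{lemma}

\begin{proof}
The exterior algebra of $U_a\otimes Q^*$ is the sum of
$\Sc_\sigma U_a\otimes\Sc_{\sigma'}Q^*$ over partitions $\sigma$ in the
$a\times b$ rectangle. After twisting by $\LL$, this summand has weight
\begin{equation}\label{kappa}
\kappa=(n-\sigma_a,\dots,n-\sigma_1;\ \lambda'_{a+1},\dots,\lambda'_{a+k};\
\sigma'_1,\dots,\sigma'_b).
\end{equation}
Put $y_j=n-1+j-\kappa_j$. The three blocks of $y$ are increasing, with
underlying sets $I$, $J$ and $I^c+p'$. Here $I=\{\sigma_i+a-i\}$ is an
arbitrary $a$-subset of $[0,a+b-1]$, and $I^c$ is its complement in that
interval. The set $J$ is the complement of $\lambda+\rho$ in $[a,a+p'-1]$.

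By Bott's theorem the summand has no cohomology unless the $y_j$ are distinct.
If they are, the cohomology is $\Sc_{\nu'}E$, where $\nu+\rho$ is the
complement of $y$ in $[0,m+n-1]$. It lies in the degree equal to the number
$\operatorname{inv}y$ of inversions of $y$.

The sets $I$ and $I^c+p'$ are disjoint exactly when $I$ meets each residue class
modulo $p'$ in an initial segment. Their union then omits from $[0,m+n-1]$ a
set $G$ with one element in each class, and
$$I=\{u-jp'\geq 0:\ u\in G,\ j\geq 1\}.$$
The remaining condition is $J\subset G$, and then $\nu+\rho=G\setminus J$.
Since $|I|=\sum_{u\in G}\lfloor u/p'\rfloor$, the condition $|I|=a$ is
equivalent to $|\nu|=|\lambda|$. So the contributing $\sigma$ correspond
bijectively to the $\nu\in O(\lambda)$ in the $n\times m$ rectangle.

If $u\in G$ has residue $r\in[0,p'-1]$, the elements of $I$ in its class add up
to $(u^2-r^2)/2p'-(u-r)/2$. Comparison with $\sigma=\emptyset$ gives
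$|\sigma|=d(\nu)$.

It remains to show $|\sigma|-\operatorname{inv}y=l(\nu)$. The number $|\sigma|$
counts the pairs $(v,w)\in I\times I^c$ with $v>w$. Those with $v>w+p'$ are the
inversions between the outer blocks, and $v=w+p'$ does not occur. Let
$u,u'\in G$. The number of pairs with $0<v-w<p'$, $v\equiv u$ and $w\equiv u'$
is $\lfloor(u-u')/p'\rfloor$ if $u>u'$, and zero otherwise. On the other hand,
an entry $u\in J$ forms $\lfloor|u-u'|/p'\rfloor$ inversions with the entries
of the outer blocks congruent to $u'$. This number is zero if $u'\in J$ too.
So $|\sigma|-\operatorname{inv}y$ is the sum of $\lfloor(u-u')/p'\rfloor$ over
$u>u'$ in $G\setminus J$, which is $l(\nu)$.
\end{proof}

In particular $F_i=0$ for $i<0$, so $F$ is a resolution of $H^0(Z,\LL)$.

\begin{lemma}\label{same}
The complexes $C^\lambda$ and $F$ are isomorphic.
\end{lemma}

\begin{proof}
The dual of the zeroth homology of the fibre of $C^\lambda$ at $B$ consists of
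the $\g[t]$-maps $L_\lambda\to\bigwedge^{|\lambda|}(V^*\otimes E^*)$. By the
usual presentation of $L_\lambda$, these correspond to the lowest weight
vectors $v$ of weight $-\lambda$ with
$(E_{n1}t)^{k+1-\lambda_1+\lambda_n}v=0$, where $E_{n1}$ is a matrix unit.

Evaluation of sections of $\LL$ at a flag $U$ is given by the top exterior
power $v$ of $\bigoplus_ie_i^*\otimes U_{\lambda_i}$, which is a lowest weight
vector. Suppose $(U,B)\in Z$. Each application of $E_{n1}t$ replaces a factor in
$e_n^*\otimes U_a$ by one in $e_1^*\otimes U_{a+k}$. After $k+1-\lambda_1+a$
applications there are $a+k+1$ factors in the latter space, so the result is
zero. Hence the identification $C_0^\lambda=F_0$ induces a map
$H_0(C^\lambda)\to H^0(Z,\LL)$. It lifts to a graded equivariant chain map
$\phi:C^\lambda\to F$ with $\phi_0$ bijective.

Suppose that $\phi_{i-1}$ is bijective and $\phi_i$ is not. At $B=0$ the map
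$\phi_i$ is a scalar on each $\Sc_{\nu'}E$, and by Nakayama's lemma one of
these scalars is zero. Choose such a $\nu$ with $d(\nu)$ minimal, and let $u$
be a highest weight vector of $\Sc_{\nu'}E$. Then $\phi_i(u)$ is an $R$-linear
combination of generators of degree less than $d(\nu)$. By minimality it equals
$\phi_i(u')$, where $u'$ is a combination of such generators of $C_i^\lambda$.
Since $\phi_{i-1}$ is injective, $u-u'$ is a cycle.

Specialize $B$ to a diagonal matrix with distinct entries. The diagonal torus
acts on the fibre, and the part of $u-u'$ of weight $\nu'$ is a cycle with
nonzero $\nu$-component. By \eqref{generic} it is the boundary of a chain of
weight $\nu'$. But $\nu'$ is a weight of $\Sc_{\xi'}E$ only if $\xi\leq\nu$ in
dominance order, and then $d(\xi)\leq d(\nu)$. The differential strictly lowers
$d$, so such a boundary has zero $\nu$-component. This is a contradiction.
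\end{proof}

\begin{proof}[Proof of Proposition~\ref{quad}]
By Lemma~\ref{same} and base change, the fibre of $C^\lambda$ at $B$ computes
the hypercohomology on $Y$ of $\LL$ tensored with the Koszul complex of the
section $B^T$ of $\Hom(U_a,Q)$. If the zero locus has codimension $e$, the
Koszul homology vanishes above degree $ab-e$. The same then holds for the
homology of the fibre.

The zero locus is defined by a condition on the pair $(U',U)=(U_a,U_{a+k})$,
and all such pairs form a variety of dimension $ab+k(m-k)$. Rename $(E^*,B^T)$
as $(E,B)$. It suffices to show that the pairs with $BU'\subset U$ form a set of
dimension at most $k(m-k)+\sum_jf(h_j)$.

First consider the pairs for which $B$ is injective on $U'$. Then
$\psi\mapsto\psi B|_{U'}$ maps $\Hom(E,B^jE)$ onto $\Hom(U',B^jE)$, while
$B\psi$ takes values in $B^{j+1}E$. As $B$ is nilpotent,
$\psi\mapsto[\psi,B]|_{U'}$ maps $\End E$ onto $\Hom(U',E)$. So the section is
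transverse at these pairs, and they form a set of dimension at most $k(m-k)$.

In general let $E_0$ be the largest $B$-stable subspace of $U'$, and let $c$ be
its type. The stable subspaces of type $c$ form a set of dimension
$$\dim\Hom_{\CC[B]}(E_0,E)-\dim\End_{\CC[B]}E_0=\sum_jc_j(h_j-c_j).$$
On $E/E_0$ the map $B$ is injective on $U'/E_0$, so the first case applies
there. The pairs with given $c$ therefore form a set of dimension at most
$$k(m-k)+\sum_jc_j(h_j-k-c_j)\leq k(m-k)+\sum_jf(h_j).\qedhere$$
\end{proof}

\section{Shortening the Jordan blocks}\label{sec short}

The function $f$ grows too fast for our purpose. We now show that its values
beyond $D=p'$, where $f(p')=\nn$, may be ignored.

\begin{proposition}\label{convex}
Let $g:[0,\infty)\to[0,\infty)$ be convex with $g(0)=0$, and suppose that
$g(D)\geq f(D)$ for $D=1,\dots,p'$. If $B$ is nilpotent of type $h$, then
$\tau(B)\leq\sum_jg(h_j)$.
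\end{proposition}

Let $\tau_s(B)$ be the maximum of $\tau(V_\nu\otimes\Lambda_B)$ over the
$\nu\in\P$ with $\nu+\rho\in[0,s]^n$. Let $B^-$ be obtained from $B$ by
shortening every Jordan block by one, so that it has type $(h_2,h_3,\dots)$.

\begin{lemma}\label{round}
For $s\geq 2p'$ we have $\tau_s(B)\leq\nn+\tau_{s+h_1-p'}(B^-)$.
\end{lemma}

\begin{proof}
Take $\nu$ with $\nu+\rho\in[0,s]^n$, and let $a$ be the number of entries of
$\nu+\rho$ that are at least $p'$. Put $\V=V[t]$ and
$\V'=\langle e_1,\dots,e_a\rangle+t\V$. Let $\fp\subset\g[t]$ be the stabilizer
of $\V'$, and $\fl\subset\g$ its Levi factor, with blocks of sizes $a$ and
$n-a$. Let $W_\xi$ be the irreducible $\fl$-module of highest weight $\xi$,
regarded as a $\fp$-module.

For a finite-dimensional $\g[t]$-module $M$, the Hochschild--Serre sequence of
$t\g[t]\subset\fp$ and Kostant's theorem \cite{Ko} give
\begin{equation}\label{kostant}
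H_i(\fp,\fl;L_\lambda\otimes W_\xi\otimes M)\cong
H_{i-j}(\lambda,V_{\xi^+}\otimes M).
\end{equation}
Here $\xi^++\rho$ is the decreasing rearrangement of $\xi+\rho$, and
$j\leq a(n-a)$ is the length of the sorting permutation. If $\xi+\rho$ has a
repeated entry, the left side is zero. By the case $\xi=\nu$, we have to bound
the $(\fp,\fl)$-homology of $L_\lambda\otimes W_\nu\otimes\Lambda_B$.

A Jordan block of size $r$ contributes $\V/t^r\V$ to $V\otimes E$. This has a
$\fp$-stable filtration with quotients
$$\V/\V',\qquad \V'/t^{r-1}\V',\qquad t^{r-1}\V'/t^r\V.$$
The outer two add up to the $\fl$-module $V$. Let $\Lambda'$ be the exterior
algebra on the sum of all the middle quotients. Then $W_\nu\otimes\Lambda_B$ is
filtered by modules $W_\xi\otimes\Lambda'$, with $W_\xi$ a constituent of
$W_\nu\otimes\bigwedge(V\otimes\CC^{h_1})$. In particular
$\xi-\nu\in[0,h_1]^n$.

The basis $(te_{a+1},\dots,te_n,e_1,\dots,e_a)$ of $\V'$ identifies
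$\mathfrak{sl}(\V')$ with $\g[t]$ and $\Lambda'$ with $\Lambda_{B^-}$. It turns
$\fp$ into the subalgebra of the same form with blocks of sizes $n-a$ and $a$.
This identification lifts to a rotation of the Dynkin diagram of $\hat\g$,
which permutes the $L_\lambda$. For $0<a<n$ the coroot joining the two new
blocks is $E_{nn}-E_{11}+c$, and $c$ acts on $L_\lambda$ by $-k$. To compensate,
the weight $\xi$ must be given the value $\xi_n-\xi_1+k$ on this coroot.
In other words, $x=\xi+\rho$ is replaced by
$$(x_{a+1},\dots,x_n,x_1-p',\dots,x_a-p').$$
This is trivially also correct for $a=0$ and $a=n$. By the choice of $a$, and
because $s\geq 2p'$, these entries lie in $[0,s+h_1-p']$. Apply \eqref{kostant}
in the new basis and use $a(n-a)\leq\nn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{convex}]
Let $K\geq 1$ be minimal with $h_1+\dots+h_K<Kp'$, where $h$ is padded with
zeros. Starting at $s=2p'$, we may apply Lemma~\ref{round} $K$ times. Since
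$\tau_s$ increases with $s$, this gives
$$\tau(B)\leq K\nn+\tau_{2p'}(B'),$$
where $B'$ has type $(h_{K+1},h_{K+2},\dots)$. Note that $h_j<p'$ for $j\geq K$.

Every $V_\nu$ in the definition of $\tau_{2p'}$ is a summand of
$\bigwedge(V\otimes\CC^{2p'})$. So $\tau_{2p'}(B')\leq\tau(B'\oplus 0)$, where
the zero matrix has size $2p'$. By Proposition~\ref{quad} this is at most
$f(3p')+\sum_{j>K+1}g(h_j)$. Moreover $h_1+\dots+h_{K-1}\geq(K-1)p'$, and $g$ is
convex and nondecreasing, so
$$\sum_{j<K}g(h_j)\geq(K-1)g(p')\geq(K-1)\nn.$$
Altogether
\begin{equation}\label{const}
\tau(B)\leq\sum_jg(h_j)+c_0,\qquad c_0=\nn+f(3p').
\end{equation}

The constant is removed by the tensor power trick. Let $B_r$ be obtained by
making each Jordan block of $B$ longer by a factor $r$. Its type is $h$ with
every part repeated $r$ times. For a block of $B$ of size $e$, the companion
matrix of $t^{re}$ is the limit as $\varepsilon\to 0$ of the companion matrices
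of $\prod_{a=1}^r(t-a\varepsilon)^e$. Hence $B_r$ is a limit of conjugates of
$\bigoplus_{a=1}^r(B+a\varepsilon)$. Lemma~\ref{add}, semicontinuity and
\eqref{const} yield
$$r\,\tau(B)\leq\tau(B_r)\leq r\sum_jg(h_j)+c_0.$$
Divide by $r$ and let $r\to\infty$.
\end{proof}

\section{Positivity of the configuration sums}\label{sec pos}

We now bring in $p$. From here on let $g(D)=\sum_{j\geq 1}(D-jp)_+$. This
function is convex, and \eqref{star} says that $g(p')\geq f(p')$.

\begin{lemma}\label{power}
Assume \eqref{star}. If $A$ is nilpotent of type $h$, then
$\tau(A^p)\leq\sum_j\binom{h_j}{2}$.
\end{lemma}

\begin{proof}
We first check that $u(e)=g(k+e)-\lfloor e^2/4\rfloor$ is nonnegative for
$0\leq e\leq n$. This holds at both ends, and
$$\Delta(e):=u(e)-u(e-1)=\lfloor(k+e-1)/p\rfloor-\lfloor e/2\rfloor.$$
For $p=1$ all $\Delta(e)$ are nonnegative. For $p\geq 2$ we have
$\Delta(e+1)\leq\Delta(e)+1$ and $\Delta(e+2)\leq\Delta(e)$. So once $u$ has
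decreased it never increases again, and a negative value would force $u(n)<0$.

Thus Proposition~\ref{convex} applies to $g$. The type of $A^p$ is obtained by
adding the parts of $h$ in consecutive groups of $p$. Finally,
\begin{equation}\label{turan}
g(D_1+\dots+D_p)\leq\sum_{i=1}^p\sum_{j\geq 1}(D_i-j)_+
=\sum_{i=1}^p\binom{D_i}{2}.
\end{equation}
This proves the lemma.
\end{proof}

Let $\mathcal N$ be the Springer resolution. It is the smooth variety of pairs
consisting of a complete flag in $E$ and a nilpotent $A\in\End E$ preserving
it. The locus where $A$ has type $h$ has codimension $\sum_j\binom{h_j}{2}$.
Indeed, this is the dimension of the Springer fibre, and the orbit of $A$ has
twice that codimension in the nilpotent cone. Let $\widetilde C^\lambda$ be the
pullback of $C^\lambda$ to $\mathcal N$ under $A\mapsto A^p$. With respect to
the degree in $A$, its generators $\Sc_{\nu'}E$ have degree $p\,d(\nu)$.

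\begin{theorem}\label{exact}
The complexes $\widetilde C^\lambda$ are exact in positive degrees for all $m$
and all $\lambda\in\P_k$ if and only if \eqref{star} holds.
\end{theorem}

\begin{proof}
Assume \eqref{star}, and suppose there is homology in positive degrees.
Localize at a generic point of its support, of codimension $e$ say, and pass to
a minimal free complex. Its length is the top degree of the homology of the
fibre. By Lemma~\ref{power} this is at most the codimension of the locus of
constant type containing the point, and so at most $e$. The homology in
positive degrees has finite length. The acyclicity lemma \cite[Lemme~I.1.8]{PS}
says that a free complex with these two properties, over a local ring of depth
$e$, is exact in positive degrees. This is a contradiction.

Conversely, take $m=p'$, $a=\lfloor n/2\rfloor$ and
$\nu=(p',\dots,p',0,\dots,0)$ with $a$ nonzero entries. Then $\nu$ lies in some
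$O(\lambda)$, and $l(\nu)=\nn$. Let $h$ be the partition of $p'$ into $p$ parts,
possibly zero, that differ by at most one. On the locus of type $h$ we have
$A^p=0$, so the fibre of $\widetilde C^\lambda$ has homology in degree $\nn$.
This locus has codimension $g(p')$, since \eqref{turan} is an equality here.
Projective dimensions over a regular local ring are bounded by its dimension.
So exactness implies $\nn\leq g(p')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume that $\lambda$ and $\mu$ are partitions of the same size. Take
$m\geq\mu_1$. Then $\K_{\nu,\mu}=0$ for all $\nu\in O(\lambda)$ outside the
$n\times m$ rectangle. Let $\LL_\mu$ be the pullback to $\mathcal N$ of the line
bundle on the flag variety with space of sections $(\Sc_{\mu'}E)^*$. By Broer's
theorem \cite{Br}, $\LL_\mu$ has no higher cohomology on $\mathcal N$, and the
graded multiplicity of $(\Sc_{\nu'}E)^*$ in $H^0(\mathcal N,\LL_\mu)$ is
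$K_{\nu'\mu'}(q)$.

By Theorem~\ref{exact}, $\widetilde C^\lambda$ resolves a sheaf
$\mathcal F_\lambda$. After tensoring with $\LL_\mu$ this is a finite left
resolution by sheaves without higher cohomology. It therefore remains exact on
taking global sections, and then $\GL(E)$-invariants. Comparing graded
dimensions with \eqref{X}, we find
\begin{equation}\label{dim}
X^{(p,p')}_{\lambda,\mu}(q)=\sum_{j\geq 0}q^j
\dim H^0(\mathcal N,\mathcal F_\lambda\otimes\LL_\mu)_j^{\GL(E)},
\end{equation}
which is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By \eqref{edge} there are two cases. In the first, $p\geq k+2$. Take
$\lambda=(k+1,1^{n-1})$ and $\mu=(k+2,1^{n-2},0)$. Then $\mu\in O(\lambda)$ with
$l(\mu)=d(\mu)=1$. A term of \eqref{X} can be nonzero only if $\nu\leq\mu$, so
only $\lambda$ and $\mu$ contribute. Thus
$X^{(p,p')}_{\lambda,\mu}=K_{\lambda'\mu'}(q)-q^p$, and $K_{\lambda'\mu'}$ has
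degree $k+1<p$.

In the second case $p=k+1\geq 3$ and $n\geq 4$. Take $m=k+4$ and
$$\lambda'=(n,n,2^k,0,0),\qquad\mu'=(n-1,n-1,3,2^{k-2},1,1,1).$$
The relevant $\nu'$ are the weights \eqref{kappa} with $a=b=2$, all of which are
dominant. Comparing the sums of the first three parts shows that $\nu'\geq\mu'$
forces $|\sigma|\leq 1$. Hence
$$X^{(p,p')}_{\lambda,\mu}=K_{\lambda'\mu'}(q)-q^pK_{(n,n-1,2^k,1,0),\mu'}(q).$$

Suppose that $\kappa-\mu'$ has coordinates $c_i\geq 0$ in the basis of simple
roots, with sum $H$. In the alternating formula for $K_{\kappa\mu'}$ in terms of
the $q$-analogue of Kostant's partition function \cite[III.6, Ex.~4]{Mac}, only
the identity and the simple reflections contribute to the coefficient of
$q^{H-1}$. That coefficient is
$$\#\{i:c_i>0,\ c_{i+1}>0\}-\#\{i:c_i>0,\ \kappa_i=\kappa_{i+1}\}.$$
For the first term $c=(1,2,1,\dots,1,2,1)$ and $H=p+4$, and the coefficient is
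$(k+2)-(k+1)=1$. For the second, $c=(1,1,0,\dots,0,1,1)$ and $H=4$, and it is
$2$. So $q^{p+3}$ has coefficient $-1$ in $X^{(p,p')}_{\lambda,\mu}$.
\end{proof}

Theorem~\ref{main} leaves undecided the pairs that violate \eqref{star} and
have $p'\geq p+n$. These occur only for $n\geq 5$ and $p\geq 3$, and they lie in
the strip $n\leq p'-p<\nn$. For them Theorem~\ref{exact} shows that the
complexes are not all exact, but we do not know whether a negative coefficient
results. We also do not have a fermionic formula for the dimensions in
\eqref{dim}.

\end{document}
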